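\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\cz}{\mathbb{C}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gD}{\mathfrak{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\jp}{\langle p\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Beyond the Scott correction]{The Energy of Heavy Atoms and Molecules According to Brown and Ravenhall: Beyond the Scott Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

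\begin{abstract}
We compute the difference between the Brown-Ravenhall and the Schr\"odinger ground state energies of heavy atoms, positive ions and molecules up to an error $O(Z^{5/3-\delta})$. The estimate is uniform in the coupling constants, the critical one included. For neutral atoms it yields the third term of the energy expansion, which is the Dirac-Schwinger term plus an explicit relativistic term. In particular, the remainder $O(Z^{47/24})$ in the Scott formula of Frank, Siedentop and Warzel is replaced by $O(Z^{5/3})$, and this order is optimal. The main tool is a bound on the singular values of the difference of the two hydrogenic resolvents.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The ground state energy of a non-relativistic atom of large nuclear charge $Z$ is known to three orders. Lieb and Simon \cite{LS} proved that the leading term, of order $Z^{7/3}$, is the Thomas-Fermi energy. The Scott correction $Z^2/2$ was established by Hughes \cite{Hu} and by Siedentop and Weikard \cite{SW}, and for molecules by Ivrii and Sigal \cite{IS}. The term of order $Z^{5/3}$, predicted by Dirac and Schwinger \cite{Sch}, was obtained by Fefferman and Seco \cite{FS}. Ions and molecules were treated at this order by Ivrii \cite{Iv12}.

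The innermost electrons have velocities of order $Z$, so it is natural to let the velocity of light $c$ grow with $Z$. Relativity then changes the Scott term. For the Chandrasekhar model this was shown by Frank, Siedentop and Warzel \cite{FSW08} and by Solovej, S\o rensen and Spitzer \cite{SSS}. Ivrii \cite{Iv17} reduced the remainder in that model to $O(Z^{5/3})$ and found the third term for subcritical coupling and well separated nuclei. Less is known for the models derived from the Dirac operator, whose potential energy is non-local. For the model of Brown and Ravenhall \cite{BR} the leading order is due to Cassanas and Siedentop \cite{CS}. Frank, Siedentop and Warzel \cite{FSW} proved the Scott correction for neutral atoms with remainder $O(Z^{47/24})$, which to our knowledge has not been improved. Scott corrections are also known in the Furry picture \cite{HS} and in Dirac-Fock theory \cite{FLT}; see \cite{FMS} for a review. Here we determine the next order in the Brown-Ravenhall model.

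\subsection{Relativistic energy form}
We use atomic units and write $\gH=L^2(\rz^3,\cz^2)$, $p=-i\nabla$ and $\jp=(1+p^2)^{1/2}$. Let $\sigma$ denote the Pauli matrices and put
\begin{gather*}
T=c^2(\langle p/c\rangle-1),\qquad \Phi_0=\Big(\frac{1+\langle p/c\rangle}{2\langle p/c\rangle}\Big)^{1/2},\\
\Phi_1=m_1(p)\,\sigma\cdot p,\qquad m_1(p)=c^{-1}\big(2\langle p/c\rangle(1+\langle p/c\rangle)\big)^{-1/2}.
\end{gather*}
The map $\Phi u=(\Phi_0u,\Phi_1u)$ is unitary from $\gH$ onto the positive spectral subspace of the free Dirac operator. To treat the Brown-Ravenhall and Schr\"odinger models together, let $\iota u=(u,0)$ and
\[
(T^B,\Phi^B)=(T,\Phi),\qquad (T^S,\Phi^S)=(\tfrac12p^2,\iota).
\]
For $\#=B,S$ the one-particle operator with potential $W$ is
\[
H^\#[W]=T^\#-(\Phi^\#)^*W\Phi^\#,
\]
understood as the Friedrichs extension from the Schwartz space. We write $\cU(W)=\Phi^*W\Phi$. By \cite{EPS}, $H^B[z/|x|]$ is bounded below if and only if $z/c\le\kappa^B:=2/(2/\pi+\pi/2)$.

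Nuclei with charges $Z_1,\dots,Z_M$ at $y_1,\dots,y_M$ generate the potential $V=\sum_kV_k$, where $V_k(x)=Z_k/|x-y_k|$. The ground state energy $E^\#$ of $N$ electrons is the infimum of
\[
\Big\langle\psi,\sum_{i=1}^NH^\#[V]_i\,\psi\Big\rangle+\Big\langle\Psi,\sum_{i<k}|x_i-x_k|^{-1}\Psi\Big\rangle,\qquad \Psi=(\Phi^\#)^{\otimes N}\psi,
\]
over normalized antisymmetric Schwartz functions $\psi$. We fix $\lambda\in(0,\frac12]$ and assume that, for some $Z\ge1$,
\begin{equation}\label{A}
\begin{gathered}
M\le\lambda^{-1},\qquad \lambda Z\le Z_k\le\min\{Z,\kappa^Bc\},\qquad \lambda Z\le N\le Z,\\
|y_k-y_{k'}|\ge\lambda Z^{-1/3}\quad(k\ne k').
\end{gathered}
\end{equation}

\subsection{Main result}
Let $N\le\sum_kZ_k$. The Thomas-Fermi functional has a unique minimizer $\rho_\mathrm{TF}$ of mass $N$, with energy $E_\mathrm{TF}$. With a chemical potential $\mu_\mathrm{TF}\ge0$ it satisfies \cite{LS}
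\[
\rho_\mathrm{TF}=\frac{(2W_\mathrm{TF})_+^{3/2}}{3\pi^2},\qquad W_\mathrm{TF}=V-\rho_\mathrm{TF}*|x|^{-1}-\mu_\mathrm{TF}.
\]
As in \cite{FSW}, the spectral shift is
\[
s(\kappa)=\kappa^{-2}\tr\big(H^B[\kappa/|x|]_--H^S[\kappa/|x|]_-\big)\qquad(c=1,\ 0<\kappa\le\kappa^B),
\]
where $A_-\ge0$ is the negative part of $A$ and the trace is summed over angular momenta. Finally, we set
\begin{equation}\label{R}
\cR(W)=\int_{\rz^3}\Big(\sum_k\cP(V_k)-\cP(W)\Big)dx,\qquad \cP(t)=\frac{(2t)_+^{7/2}}{56\pi^2c^2}.
\end{equation}
The integral $\cR(W_\mathrm{TF})$ converges and is $O(Z^{11/3}/c^2)=O(Z^{5/3})$.

\begin{theorem}[\textbf{Relativistic energy shift}]\label{main}
There is a number $\delta>0$, and for each $\lambda$ a constant $C$, such that under \eqref{A} with $Z=\sum_kZ_k$
\[
\Big|E^B-E^S+\sum_ks(Z_k/c)Z_k^2-\cR(W_\mathrm{TF})\Big|\le CZ^{5/3-\delta}.
\]
\end{theorem}

For a neutral atom, Fefferman and Seco \cite{FS} proved that, for some $\delta'>0$,
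\[
E^S=E_\mathrm{TF}+\tfrac12Z^2-c_\mathrm{DS}Z^{5/3}+O(Z^{5/3-\delta'}),\qquad c_\mathrm{DS}=\tfrac{11}{12}\big(\tfrac3\pi\big)^{1/3}\int\rho_1^{4/3}.
\]
Here $\rho_1$, and $W_1$ below, are the Thomas-Fermi density and potential for $N=Z=1$. By scaling, $\cR(W_\mathrm{TF})=c_\mathrm{rel}(Z/c)^2Z^{5/3}$ with
\[
c_\mathrm{rel}=\frac1{56\pi^2}\int_{\rz^3}\Big((2/|x|)^{7/2}-(2W_1)^{7/2}\Big)dx.
\]
Theorem \ref{main} therefore has the following consequence.

\begin{theorem}[\textbf{Third term for atoms}]\label{atoms}
There are $C,\delta>0$ such that for $M=1$, $N=Z\ge1$ and all $\kappa=Z/c\in(0,\kappa^B]$
\[
\Big|E^B-E_\mathrm{TF}-\big(\tfrac12-s(\kappa)\big)Z^2-\big(c_\mathrm{rel}\kappa^2-c_\mathrm{DS}\big)Z^{5/3}\Big|\le CZ^{5/3-\delta}.
\]
\end{theorem}

Thus the remainder in \cite[Theorem 1.1]{FSW} is $O(Z^{5/3})$, and it is of exactly this order for every fixed $\kappa\neq(c_\mathrm{DS}/c_\mathrm{rel})^{1/2}$. Numerically, $c_\mathrm{DS}\approx0.2699$ and $c_\mathrm{rel}\approx2.0750$. The constant $c_\mathrm{rel}$ is the one predicted in the statistical theory of atoms; see Englert \cite{En88} and \cite[Section 9]{En26}. A term of the form \eqref{R} also appears in Ivrii's result \cite{Iv17} for the Chandrasekhar model.

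For positive ions and molecules satisfying \eqref{A} with $Z=\sum_kZ_k$, Ivrii \cite{Iv12} showed that $E^S=E_\mathrm{TF}+\frac12\sum_kZ_k^2+O(Z^{5/3})$. Hence
\[
E^B=E_\mathrm{TF}+\sum_k\big(\tfrac12-s(Z_k/c)\big)Z_k^2+O(Z^{5/3}).
\]
If the nuclear distances are much larger than $Z^{-1/3}$, the third term of $E^S$ is known as well \cite{Iv12}, and Theorem \ref{main} gives that of $E^B$. The proof of Theorem \ref{main} itself uses none of these non-relativistic expansions. We do not treat negative ions, and we have not tried to optimize $\delta$; in Theorem \ref{main} the proof gives $\delta=5\cdot10^{-7}$.

\subsection{Outline of the paper}
The idea of measuring $E^B$ against $E^S$ is taken from \cite{FSW08,FSW}. There the screening is dropped at low angular momenta before the two models are compared, which costs more than $Z^{5/3}$. We keep it, and show that it affects both models in almost the same way.

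In Section \ref{sec:hyd} we bound the singular values of the difference of the hydrogenic resolvents. Such a bound survives the addition of a bounded potential. Section \ref{sec:many} reduces several nuclei to one by a unitary variant of IMS localization, and shows that states of almost minimal energy are close in trace norm to a fixed semiclassical state. In Section \ref{sec:shift} we compute the one-particle spectral shift to order $Z^{5/3}$. Theorem \ref{main} is proved in Section \ref{sec:proof}. The appendices contain a bound on the Coulomb Green's function and a variant of the correlation estimates of Bach \cite{Ba} and of Graf and Solovej \cite{GS}.

Constants $C$ may depend on $\lambda$ and on constants named in hypotheses, but never on $Z$ or $c$. We write $\|A\|_q$ for Schatten norms, $s_i(A)=\inf\{\|A-F\|:\operatorname{rank}F<i\}$ for singular values, and $\|A\|_{(J)}=\sum_{i\le\lceil J\rceil}s_i(A)$ for the Ky Fan norms. We use the standard facts (see \cite{Si})
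\begin{gather}
s_{i+k-1}(AB)\le s_i(A)s_k(B),\qquad \|A^*B\|_{(J)}^2\le\sum_{i\le\lceil J\rceil}s_i(A)^2\sum_{i\le\lceil J\rceil}s_i(B)^2,\label{horn}\\
|\tr AY|\le\|A\|_{(J)}\max\{\|Y\|,\|Y\|_1/J\}.\label{dual}
\end{gather}
Also, if $|\langle g,Af\rangle|\le\|X_1g\|\,\|X_2f\|$ for all $f,g$, then $A=X_1^*A'X_2$ with $\|A'\|\le1$. The following symbol bounds are immediate from the definitions:
\begin{equation}\label{symb}
\begin{gathered}
\tfrac12p^2-T=\frac{T^2}{2c^2},\qquad C^{-1}T\le\min\{p^2,c|p|\}\le CT,\\
|\Phi_1|^2+|1-\Phi_0|\le C\min\{p^2/c^2,1\},\qquad |\Phi(p)-\Phi(q)|\le\frac{C|p-q|}{c+|p|+|q|}.
\end{gathered}
\end{equation}

\section{The hydrogenic Brown-Ravenhall operator}\label{sec:hyd}

In this section $0<z\le\kappa^Bc$, $B_z=H^B[z/|x|]$ and $S_z=H^S[z/|x|]$. Both operators are reduced by the subspaces $\gH_j$ of total angular momentum $j$. Each $\gH_j$ is a sum of $2(2j+1)$ reducing \emph{radial channels} with orbital angular momentum $l=j\pm\frac12$.

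\subsection{Eigenvalue bounds and coercivity}
We need two results from \cite[Theorems 2.1 and 3.1]{FSW}. First, the $i$-th eigenvalue of $B_z$ in a radial channel lies between $-Cz^2(i+l)^{-2}$ and $-\frac12z^2(i+l)^{-2}$. Consequently
\begin{equation}\label{count}
B_z\ge-Cz^2,\qquad\tr 1(B_z<-E)\le C(z/\sqrt E)^3\quad(E>0),
\end{equation}
and of course the same holds for $S_z$. Second,
\begin{equation}\label{FSWshift}
0\le\tr_{\gH_j}\big((B_z+t)_--(S_z+t)_-\big)\le Cz^2j^{-2}\qquad(t\ge0).
\end{equation}
From now on $\theta=9/10$ and $\omega=\min\{|p|,c\}$.

\begin{lemma}[\textbf{Coercivity}]\label{coer}
For $H=B_z$ and $H=S_z$ one has $\omega^2+z^{2-\theta}|p|^\theta\le C(H+Cz^2)$.
\end{lemma}

\begin{proof}
The left side is at most $C(T+z^2)$. This settles the case of $S_z\ge p^2/4-z^2$. It also settles the case $2z\le\kappa^Bc$, in which $B_z=\frac12(T+B_{2z})\ge\frac12T-Cz^2$.

Otherwise $c$ and $z$ are comparable. By scaling and monotonicity we may assume $c=1$ and $z=\kappa^B$. Let $\Phi_\infty=2^{-1/2}(1,\sigma\cdot p/|p|)$. Building on \cite{SSS,FSW}, Frank \cite[Section 5]{Fr} proved that
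\[
|p|-\kappa^B\Phi_\infty^*|x|^{-1}\Phi_\infty\ge A_t|p|^t-1\qquad\text{for }0<t<1,\text{ with }A_t>0.
\]
The left side differs from $B_z$ by a bounded operator, because $|p|(\Phi-\Phi_\infty)$ is bounded and hence, by Hardy's inequality, so is $|x|^{-1}(\Phi-\Phi_\infty)$.
\end{proof}

\subsection{Comparison of the resolvents}
We put
\[
\beta_n(J)=(Jn^2)^{1/5}+J/n^2.
\]

\begin{theorem}[\textbf{Resolvent comparison}]\label{res}
Fix $E_0>0$. If $0<E\le E_0z^2$, $n=z/\sqrt E$ and $J\ge n^2$, then
\begin{gather}
\sum_{i\le\lceil J\rceil}s_i\big(z|x|^{-1}(S_z\pm iE)^{-1}\big)^2\le Cn^2\beta_n(J),\label{resa}\\
E\,\big\|(B_z-iE)^{-1}-(S_z-iE)^{-1}\big\|_{(J)}\le C\beta_n(J).\label{resb}
\end{gather}
\end{theorem}

About $n^3$ states have energy below $-E$, and for $J=n^3$ the right side of \eqref{resb} is only of order $n$. By scaling we assume $z=1$ in the rest of this section, so that $c\ge1$ and $E=n^{-2}$. We write $V=|x|^{-1}$, $K=B_1-S_1$, $\tau=\min\{p^2,1\}$ and
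\[
\cN_B(w)=\|\tau w\|+\|\jp^{-1}Vw\|,\qquad\cN_S(u)=\|p^2u\|+\|Vu\|.
\]
On $\gH_j$, Hardy's inequality reads $\|Vf\|\le j^{-1}\|pf\|$. Applying it to the part of $f$ with $|p|\le1$, and its adjoint to the rest, we get
\begin{equation}\label{hardy}
\|\jp^{-1}Vf\|\le2j^{-1}\|\tau^{1/2}f\|.
\end{equation}
With $j=\frac12$ both inequalities hold on all of $\gH$.

\begin{lemma}\label{form}
For $w\in L^2$ and $u\in H^2$ one has $|\langle w,Ku\rangle|\le C\cN_B(w)\cN_S(u)$.
\end{lemma}

\begin{proof}
We have
\[
-K=(\tfrac12p^2-T)+(\Phi_0-1)V\Phi_0+V(\Phi_0-1)+\Phi_1V\Phi_1.
\]
The first term is at most $C\tau p^2$. For the second, use $|\Phi_0-1|\le C\tau$ and $\|V\Phi_0u\|\le\|Vu\|+2\|p(\Phi_0-1)u\|\le C\cN_S(u)$. For the third, use $\jp|\Phi_0-1|\le Cp^2$. In the last term the part of $w$ with $|p|>1$ contributes at most $\|\tau w\|\cdot2\|p\Phi_1u\|\le C\|\tau w\|\|p^2u\|$.

It remains to show $\|V^{1/2}\Phi_1u\|\le C\cN_S(u)$ and $\|V^{1/2}\Phi_11_{|p|\le1}w\|\le C\cN_B(w)$. Since $\Delta V\le0$, an integration by parts gives, for $f\in H^3$,
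\[
\|V^{1/2}\sigma\cdot pf\|^2\le3\|V^{1/2}\nabla f\|^2\le3\operatorname{Re}\langle Vf,p^2f\rangle\le3\|\jp^{-1}Vf\|\,\|\jp p^2f\|.
\]
We take $f=m_1u$ and $f=m_11_{|p|\le1}w$. As $m_1\le C\jp^{-1}$, the last factor is at most $C\|p^2u\|$ and $C\|\tau w\|$, respectively. Both multipliers differ from $m_1(0)$ by $O(\tau^{1/2})$. So by \eqref{hardy} the other factor is at most $C\cN_B(u)\le C\cN_S(u)$ and $C\cN_B(w)$, respectively.
\end{proof}

\begin{lemma}\label{schatten}
In each radial channel, $Y=\jp^{-\theta/2}V\jp^{-1}$ satisfies $\|Y\|_{6/5}\le C$.
\end{lemma}

\begin{proof}
By the Birman-Schwinger principle for hydrogen, $V^{1/2}(p^2+Q^2)^{-1}V^{1/2}$ has the eigenvalues $(2Q(i+l))^{-1}$, $i\ge1$. Let $\Pi_Q=1(Q\le\jp<2Q)$ for $Q=1,2,4,\dots$. Then $s_i(\Pi_QV^{1/2})\le C(Q/i)^{1/2}$ and $s_i(V^{1/2}\jp^{-1})\le Ci^{-1/2}$. With Hardy's inequality and \eqref{horn} this gives
\[
s_i(\Pi_QY)\le CQ^{-\theta/2}\min\{1,Q^{1/2}/i\}.
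\]
Hence $\|\Pi_QY\|_{6/5}^{6/5}\le CQ^{1/2-3\theta/5}=CQ^{-1/25}$, and we can sum over $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
Let $R^S=(S_1-\zeta)^{-1}$ and $R^B=(B_1-\zeta)^{-1}$, where $\zeta$ is either of $\pm iE$. Lemma \ref{green} gives
\begin{equation}\label{HS}
\|VR^S\|_2^2\le\frac{C}{(l+1)E}\qquad\text{in each radial channel.}
\end{equation}
For $L\ge1$, the restriction of $VR^S$ to $l<L$ thus has squared Hilbert-Schmidt norm at most $CLn^2$. On $l\ge L$ we have $\|Vu\|^2\le CL^{-2}\|u\|\|p^2u\|$. This implies $\|Vu\|\le C(\|S_1u\|+L^{-2}\|u\|)$, and so $\|VR^S\|\le C(1+n^2/L^2)$ there. The left side of \eqref{resa} is therefore at most $CLn^2+CJ(1+n^4/L^4)$. The choice $L=\max\{1,(Jn^2)^{1/5}\}$ proves \eqref{resa}.

We turn to \eqref{resb}. Since $H^2$ lies in the domain of $B_1$, Lemma \ref{form} yields
\begin{equation}\label{resid}
|\langle g,(R^B-R^S)f\rangle|=|\langle R^{B*}g,KR^Sf\rangle|\le C\cN_B(R^{B*}g)\,\cN_S(R^Sf).
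\end{equation}
The Schr\"odinger equation gives
\begin{equation}\label{NS}
\cN_S(R^Sf)\le C(\|f\|+\|VR^Sf\|).
\end{equation}
For $w=R^Bg$ we have $Tw=g+\zeta w+\cU(V)w$ in $H^{-1}$. Since $\tau\le C\jp^{-1}T$, it follows that
\begin{equation}\label{NB}
\|\tau w\|\le C\big(\|g\|+\|\jp^{-1}V\Phi w\|\big).
\end{equation}
We distinguish $j\ge L_1$ and $j<L_1$, where $L_1=C_1(1+|\log E|)$ with a large constant $C_1$.

\emph{High angular momenta.} On $\gH_j$ the operator $V(S_1\mp it)^{-1}V\jp^{-1}$ has norm at most $C/j$ for $t=1$. By \eqref{HS} its $t$-derivative has norm at most $C/(jt)$. Hence
\[
\|VR^SV\jp^{-1}\|\le C(1+|\log E|)/j\le C/C_1.
\]
Let $w=R^Bg$, $\|\varphi\|=1$ and $u=R^{S*}V\jp^{-1}\varphi$. By \eqref{NS} and the last bound, $\cN_S(u)\le C/C_1$. Moreover
\[
\langle\varphi,\jp^{-1}Vw\rangle=\langle\varphi,\jp^{-1}VR^Sg\rangle-\langle Ku,w\rangle.
\]
By Lemma \ref{form}, $\|\jp^{-1}Vw\|\le\|VR^Sg\|+CC_1^{-1}\cN_B(w)$. In \eqref{NB} we use \eqref{hardy} to get $\|\jp^{-1}V\Phi w\|\le\|\jp^{-1}Vw\|+Cj^{-1}\|\tau w\|$. For large $C_1$ the small terms can be absorbed, and
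\[
\cN_B(R^Bg)\le C(\|g\|+\|VR^Sg\|).
\]
Now \eqref{resid}, \eqref{NS}, \eqref{horn} and \eqref{resa} give $\|R^B-R^S\|_{(J)}\le Cn^2\beta_n(J)$ on $\bigoplus_{j\ge L_1}\gH_j$, as claimed.

\emph{Low angular momenta.} There are at most $CL_1^2$ radial channels left. Lemma \ref{coer} gives $\|\jp^{\theta/2}R^B\|\le Cn^2$. By \eqref{NB},
\[
\cN_B(R^Bg)\le C\big(\|g\|+\|Y^*\jp^{\theta/2}R^Bg\|+\|Y^*\Phi\jp^{\theta/2}R^Bg\|\big).
\]
Put $t=i/L_1^2$. Lemma \ref{schatten} gives $s_i(Y)\le Ct^{-5/6}$, and \eqref{HS} gives $s_i(VR^S)\le Cnt^{-1/2}$. So by \eqref{resid}, \eqref{NS}, \eqref{horn} and the trivial bound $\|R^B-R^S\|\le2/E$,
\[
E\,s_i(R^B-R^S)\le C\min\big\{1,\;n^{-2}+n^{-1}t^{-1/2}+t^{-5/6}+nt^{-4/3}\big\}.
\]
For $t\ge n^3$ this is at most $Cn^{-2}$. The terms with $t<n^3$ add up to at most $CL_1^2n^{3/4}\le Cn^{4/5}$. Since $n^{4/5}\le(Jn^2)^{1/5}$, this proves \eqref{resb}.
\end{proof}

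\section{Several nuclei and states of low energy}\label{sec:many}

From now on we assume \eqref{A}, but not necessarily $Z=\sum_kZ_k$, and $N$ need not be an integer. Note that $c\ge\lambda Z$. We put $d(x)=\min_k|x-y_k|$.

\subsection{Separation of the nuclei}
On $\gH\otimes\cz^M$ let $\bH^\#=\bigoplus_kH^\#[V_k]$, $\bV=\operatorname{diag}(V_1,\dots,V_M)$ and
\[
\cN(u)=\|p^2u\|+\|\bV u\|+Z^{4/3}\|u\|.
\]

\begin{lemma}[\textbf{Separation}]\label{sep}
Let $v$ be a real function with $|v|\le C_1Z^{4/3}$. There is a smooth function $O:\rz^3\to SO(M)$ such that
\[
O\big(H^\#[V-v]\oplus T^\#\oplus\dots\oplus T^\#\big)O^*=\bH^\#+\cV^\#,
\]
where
\begin{gather}
\|\cV^Bu\|\le CZ^{4/3}\|(1+\omega/Z)u\|,\qquad\|\cV^Su\|\le CZ^{4/3}\|(1+|p|/Z)u\|,\label{Vb}\\
|\langle w,(\cV^B-\cV^S)u\rangle|\le CZ^{-2/3}\big(\|w\|\cN(u)+\cN(w)\|u\|\big).\label{Vdiff}
\end{gather}
\end{lemma}

\begin{proof}
Let $\vartheta$ be smooth, equal to $\pi/2$ for $|y|\le\lambda/4$ and to $0$ for $|y|\ge\lambda/2$. If $|x-y_k|<\lambda Z^{-1/3}/2$ for some $k\ge2$, let $O(x)$ be the rotation by the angle $\vartheta(Z^{1/3}(x-y_k))$ in the plane of the first and the $k$-th coordinate. Elsewhere let $O=1$. The singularities cancel in
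\[
b=\bV-O\operatorname{diag}(V-v,0,\dots,0)O^*,
\]
so $|b|\le CZ^{4/3}$. Denoting conjugation with $O$ by a prime, we have on the Schwartz space
\[
\cV^B=(T'-T)-(\Phi'^*\bV\Phi'-\Phi^*\bV\Phi)+\Phi'^*b\Phi',\qquad\cV^S=\tfrac12\big((p^2)'-p^2\big)+b.
\]
Since $\int|\xi|^m|\widehat{O-1}(\xi)|\,d\xi\le C_mZ^{m/3}$, commutators of $O$ with Fourier multipliers can be estimated by Young's inequality in momentum space. From \eqref{symb} and Hardy's inequality we obtain
\[
\|\Phi'-\Phi\|\le CZ^{-2/3},\qquad\|\bV(\Phi'-\Phi)\|\le2Z\big\||p|(\Phi'-\Phi)\big\|\le CZ^{4/3}.
\]
Together with $|\nabla T|\le\omega$ this gives \eqref{Vb}. In particular $\cV^B$ is bounded, and the identity extends to the self-adjoint operators.

The difference $\cV^B-\cV^S$ consists of three terms. As $|\nabla(T-\frac12p^2)|\le p^2/c$, the kinetic term applied to $u$ has norm at most $CZ^{-2/3}\cN(u)$. The term containing $\bV$ is bounded by
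\[
\|(\Phi'-\Phi)w\|\,\|\bV\Phi'u\|+\|\bV\Phi w\|\,\|(\Phi'-\Phi)u\|,
\]
and Hardy's inequality gives $\|\bV\Phi u\|+\|\bV\Phi'u\|\le C\cN(u)$. Finally,
\[
\Phi'^*b\Phi'-b=(\Phi_0'-1)b\Phi_0'+b(\Phi_0'-1)+\Phi_1'b\Phi_1',
\]
where $\|(\Phi_0'-1)u\|\le CZ^{-2}\cN(u)$ and $\|\Phi_1'u\|^2\le CZ^{-2}\|u\|\cN(u)$. This proves \eqref{Vdiff}.
\end{proof}

We apply the lemma with $v=0$ to the vector $(u,0,\dots,0)$. By Lemma \ref{coer} and \eqref{Vb}, and since $\||p|^{\theta/2}O^*f\|\le C\|(|p|^{\theta/2}+Z^{\theta/6})f\|$,
\begin{equation}\label{coerM}
H^\#[V]\ge C^{-1}Z^{2-\theta}|p|^\theta-CZ^2.
\end{equation}
In particular, all terms in Theorem \ref{main} are bounded for bounded $Z$. We may therefore assume that $Z$ is large.

\subsection{A priori bounds}
Let $\gD_N$ be the set of operators $\gamma$ on $\gH$ with $0\le\gamma\le1$ and $\tr\gamma\le N$. For $\gamma\in\gD_N$ we write $\gamma^\#=\Phi^\#\gamma(\Phi^\#)^*$ and denote the density of $\gamma^\#$ by $\rho^\#_\gamma$. Let $\Pi=1(|p|\le C_2Z)$, where $C_2$ is so large that on the range of $\Pi^\perp$ the last term in \eqref{coerM} is at most half the preceding one. We put $\gamma_<=\Pi\gamma\Pi$ and $\gamma_>=\Pi^\perp\gamma\Pi^\perp$. The corresponding densities $\rho_<$ and $\rho_>$ satisfy
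\[
\rho^\#_\gamma\le2\rho_<+2\rho_>.
\]

\begin{lemma}\label{apriori}
The operator $H^\#[V]$ is bounded below by a compact operator. If $\gamma\in\gD_N$ and $\tr H^\#[V]\gamma\le C_1Z^{7/3}$, then
\begin{gather}
\tr H^\#[V]\gamma\ge\tr H^\#[V]\gamma_<-CZ^{34/15},\label{ap1}\\
\|\gamma-\gamma_<\|_1+\|\gamma^\#-\iota\gamma\iota^*\|_1\le CZ^{2/3},\label{ap2}\\
\|\rho_<\|_{5/3}\le CZ^{7/5},\qquad\|\rho_>\|_1\le CZ^{1/3},\qquad\|\rho_>\|_{6/5}^2\le CZ^{14/9}.\label{ap3}
\end{gather}
\end{lemma}

\begin{proof}
We estimate the cross terms between $\Pi$ and $\Pi^\perp$ by the Schwarz inequality, writing $|x|^{-1}=|x|^{-\theta/2}|x|^{\theta/2-1}$ and using $|x|^{-\theta}\le C|p|^\theta$ on the high momenta. With \eqref{coerM} this gives
\[
H^\#[V]\ge\Pi H^\#[V+\widetilde V]\Pi+C^{-1}Z^{2-\theta}|p|^\theta\Pi^\perp,\qquad\widetilde V=CZ^\theta\sum_k|x-y_k|^{\theta-2}.
\]
The potential part of the first term is compact, which proves the first claim.

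Let $\mathcal T=\tr p^2\gamma_<$. We use the Lieb-Thirring-Daubechies inequalities \cite{Da}, which state that $\int\rho^{1+t/3}\le C\tr|p|^t\gamma$ for $0\le\gamma\le1$ with density $\rho$ and $t\in\{\frac35,2\}$. Splitting the integrals at $d=Z^{-1/3}$, we get
\[
\int V\rho_<\le C(Z^{14/15}\mathcal T^{3/5}+Z^{7/3}),\qquad\int\widetilde V\rho_<\le C(Z^{13/15}\mathcal T^{3/5}+Z^{34/15}).
\]
As $T^\#\ge C^{-1}p^2$ on the range of $\Pi$, it follows that $\mathcal T\le CZ^{7/3}$ and $\tr|p|^\theta\gamma_>\le CZ^{\theta+1/3}$. This yields \eqref{ap1} and \eqref{ap3}. It also shows that $\tr\gamma_>$ and $\tr|\Phi^\#-\iota|^2\gamma$ are $O(Z^{1/3})$. Now \eqref{ap2} follows from the Schwarz inequality.
\end{proof}

\subsection{Semiclassical stability}
We call a pair $(v_0,\mu)$, consisting of a function and a number, \emph{admissible} if $W_0=V-v_0-\mu$ and $\rho_0=(2W_0)_+^{3/2}/3\pi^2$ satisfy
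\begin{equation}\label{adm}
\begin{gathered}
0\le v_0\le C_0Z^{4/3},\qquad0\le\mu\le C_0Z^{4/3},\qquad\int\rho_0=N,\\
|v_0(x)-v_0(y)|\le C_0Z^{3/2}|x-y|^{1/2},\qquad W_0\le C_0d^{-4}.
\end{gathered}
\end{equation}
Then $\rho_0\le C\min\{(Z/d)^{3/2},d^{-6}\}$. We need two examples.

The \emph{Bohr pair} has $M=1$ and $v_0=0$, with $\mu$ determined by $\int\rho_0=N$. It is admissible because $\mu$ is a constant times $Z_1^2N^{-2/3}$.

The \emph{Thomas-Fermi pair} is $(\rho_\mathrm{TF}*|x|^{-1},\mu_\mathrm{TF})$. Here $W_0\le C\sum_k|x-y_k|^{-4}$ by the maximum principle, since for large $C$ the right side is a supersolution of $\Delta W=4\pi(2W)_+^{3/2}/3\pi^2$. Together with $W_0\le V$ this gives the stated bound on $\rho_0$, from which the bounds on $v_0$ follow. The bound on $\mu$ follows from $N\le C\int(V-\mu)_+^{3/2}$.

We use coherent states as in \cite{Li}. Fix a real, radial, $L^2$-normalized function $\chi\in C_c^\infty$ supported in the unit ball, and let $\ell=Z^{-1/2}$. For $X=(q,\xi,\varsigma)\in\rz^6\times\{1,2\}$ let $\psi_X$ be the function $\ell^{-3/2}\chi((x-q)/\ell)e^{i\xi\cdot x}$ times the $\varsigma$-th unit spinor. Let $d\nu$ be $(2\pi)^{-3}dq\,d\xi$ times the counting measure, so that $\int|\psi_X\rangle\langle\psi_X|\,d\nu=1$. We set
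\begin{gather*}
h(X)=\tfrac12\xi^2-V(q)+v_0(q),\qquad\Omega=\{h<-\mu\},\\
e_0=\int_\Omega h\,d\nu,\qquad\gamma_0=\int_\Omega|\psi_X\rangle\langle\psi_X|\,d\nu.
\end{gather*}
Then $\tr\gamma_0=\nu(\Omega)=N$, and the density of $\gamma_0$ is the average of $\rho_0$ with the weight $\ell^{-3}\chi(\cdot/\ell)^2$. Since $\tr p^2\gamma_0\le CZ^{7/3}$, Lemma \ref{apriori} applies to $\gamma_0$.

\begin{lemma}[\textbf{Stability}]\label{stab}
One has $\tr H^\#[V-v_0]\gamma_0\le e_0+CZ^{7/3-1/75}$. If $0<\alpha\le1/75$ and $\gamma\in\gD_N$ satisfies $\tr H^\#[V-v_0]\gamma\le e_0+C_1Z^{7/3-\alpha}$, then
\[
\tr\big(\gamma(1-\gamma_0)+\gamma_0(1-\gamma)\big)\le CZ^{1-\alpha/3},\qquad\|\gamma-\gamma_0\|_1\le CZ^{1-\alpha/6}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda=Z^{7/5}$, $\phi=\min\{V,\Lambda\}-v_0$ and $t(p)=\min\{\frac12p^2,2\Lambda\}$. Then $\frac12p^2\ge T^\#\ge t-C\Lambda^2/c^2$. For any density with $\|\rho\|_{5/3}\le CZ^{7/5}$, H\"older's inequality gives
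\[
\int(V-\Lambda)_+\rho\le CZ(Z/\Lambda)^{1/5}Z^{7/5}=CZ^{7/3-1/75}.
\]
The functions $t$ and $\min\{V,\Lambda\}$ have Lipschitz constants $C\Lambda^{1/2}$ and $C\Lambda^2/Z$. Hence smearing with the coherent states changes $t$ and $\phi$ by at most $CZ^{13/10}$. Using \eqref{ap2} to replace $\cU(\phi)$ by $\phi$, at the cost $C\Lambda Z^{2/3}$, we obtain the first claim.

Now let $m(X)=\langle\psi_X,\gamma\psi_X\rangle\in[0,1]$. Lemma \ref{apriori} applies to $\gamma$, and the same estimates give
\[
\tr H^\#[V-v_0]\gamma\ge\int\big(t(\xi)-\phi(q)\big)m\,d\nu-CZ^{7/3-1/75}.
\]
Let $h_*=t(\xi)-\phi(q)+\mu$ and $\Omega_*=\{h_*<0\}$. Then $\Omega_*\subset\Omega$, $h_*\ge h+\mu$ on $\Omega_*$, and $\nu(\Omega\setminus\Omega_*)\le CZ^{9/10}$. Since $\int m\,d\nu\le N$, the last integral is at least $e_0+\int_{\Omega_*}|h_*|(1-m)\,d\nu$. Therefore
\[
\int_{\Omega_*}|h_*|(1-m)\,d\nu\le CZ^{7/3-\alpha}.
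\]
By \eqref{adm}, $\nu\{-u<h_*<0\}\le C\int\min\{d^{-6},ud^{-2}\}\,dq\le Cu^{3/4}$. Taking $u=Z^{4/3-\alpha/2}$ we find $\int_\Omega(1-m)\,d\nu\le CZ^{1-3\alpha/8}$. As $\int m\,d\nu\le\nu(\Omega)$,
\[
\tr\big(\gamma(1-\gamma_0)+\gamma_0(1-\gamma)\big)=\int|m-1_\Omega|\,d\nu\le2\int_\Omega(1-m)\,d\nu\le CZ^{1-\alpha/3}.
\]
The left side dominates $\|\gamma^{1/2}-\gamma_0^{1/2}\|_2^2$, and $\|\gamma-\gamma_0\|_1\le2N^{1/2}\|\gamma^{1/2}-\gamma_0^{1/2}\|_2$.
\end{proof}

\section{The spectral shift with screening}\label{sec:shift}

Let $\Sigma_N(H)=\inf\{\tr H\gamma:\gamma\in\gD_N\}$. For the operators below, the infimum is attained by filling the lowest negative eigenvalues.

\begin{theorem}[\textbf{Spectral shift}]\label{shift}
Let $(v_0,\mu)$ be admissible and $0<\alpha\le1/75$. Let $v\ge0$ satisfy
\begin{equation}\label{vhyp}
\|v-v_0\|_\infty\le C_1Z^{4/3-\alpha},\qquad\|\nabla v\|_2^2\le C_1Z^{7/3}.
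\end{equation}
Then $H^\#=H^\#[V-v]$ satisfy
\[
\Sigma_N(H^B)-\Sigma_N(H^S)=-\sum_ks(Z_k/c)Z_k^2+\cR(W_0)+O(Z^{5/3-\alpha/400}).
\]
\end{theorem}

Throughout this section
\[
\epsilon=\alpha/200,\qquad\eta=10\epsilon,\qquad E=Z^{4/3+\epsilon},\qquad n=Z/\sqrt E.
\]
The error in the theorem is then $O(Z^{4/3}n)$. For any other energy $E'$ we write $n'=Z/\sqrt{E'}$.

\subsection{Resolvents and functions of the operators}
In the notation of Lemma \ref{sep}, put $H^\#_t=\bH^\#+t\cV^B$ for $0\le t\le1$, and $H^S_*=\bH^S+\cV^S$. Up to non-negative direct summands, $H^B$ and $H^S$ are unitarily equivalent to $H^B_1$ and $H^S_*$.

\begin{lemma}\label{resM}
There is a constant $E_0$ such that $H^\#_t,H^S_*\ge-E_0Z^2$. Let $E\le E'\le2E_0Z^2$ and $J\ge n'^2$. Then these operators have at most $Cn'^3$ eigenvalues below $-E'/4$. Moreover $\|\cV^B(H^\#_t-iE')^{-1}\|\le CZ^{4/3}/E'$ and
\begin{align}
E'\big\|(H^B_t-iE')^{-1}-(H^S_t-iE')^{-1}\big\|_{(J)}&\le C\beta_{n'}(J),\label{I}\\
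E'\big\|(H^S_1-iE')^{-1}-(H^S_*-iE')^{-1}\big\|_{(J)}&\le C(Z^{4/3}/E')\beta_{n'}(J).\label{II}
\end{align}
In particular, $\cD(\zeta)=(H^B-\zeta)^{-1}-(H^S-\zeta)^{-1}$ satisfies
\begin{equation}\label{III}
E'\|\cD(iE')\|_{(J)}\le C\beta_{n'}(J).
\end{equation}
\end{lemma}

\begin{proof}
Each of the operators has the form $\bH+\cV$. By \eqref{Vb} and Lemma \ref{coer},
\[
\|\cV u\|\le CZ^{4/3}\|(1+Z^{-2}|\bH|)u\|.
\]
Hence $\pm\cV\le CZ^{4/3}(1+Z^{-2}|\bH|)$, and the claims on the eigenvalues follow from \eqref{count}. With $R^\#=(\bH^\#-iE')^{-1}$ we also get $\|\cV R^\#\|\le CZ^{4/3}/E'\le\frac12$. The operator in \eqref{I} equals
\[
(1+tR^B\cV^B)^{-1}(R^B-R^S)(1+t\cV^BR^S)^{-1},
\]
so \eqref{I} follows from \eqref{resb}.

For \eqref{II}, let $\cN'(u)=\cN(u)+E'\|u\|$. The right side of \eqref{Vdiff} is at most $CZ^{-2/3}E'^{-1}\cN'(w)\cN'(u)$. Both resolvents in \eqref{II} are of the form $R^SA$ with $\|A\|\le2$, and similarly for their adjoints. Moreover $\cN'(R^Sf)\le C(\|f\|+\|\bV R^Sf\|)$. By the resolvent identity, \eqref{horn} and \eqref{resa}, the left side of \eqref{II} is at most $CZ^{-2/3}n'^2\beta_{n'}(J)$, which is the claim.
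\end{proof}

We say that $\varphi\in C_c^\infty([-3E',3E'])$ has \emph{scale} $E'$ and \emph{amplitude} $A$ if $|\varphi^{(m)}|\le C_mAE'^{-m}$ for all $m$. We use the Helffer-Sj\"ostrand formula \cite{Dav}
\[
\varphi(H)=\frac1\pi\int\bar\partial\tilde\varphi(\zeta)(H-\zeta)^{-1}d^2\zeta,\qquad\int|\bar\partial\tilde\varphi|\,|\operatorname{Im}\zeta|^{-m}d^2\zeta\le C_mAE'^{1-m},
\]
where $\tilde\varphi$ is an almost analytic extension supported in $|\zeta|\le CE'$. A difference of two resolvents at $\zeta$ is obtained from the difference at $iE'$ by multiplying on each side with an operator of norm at most $CE'/|\operatorname{Im}\zeta|$. Hence, for self-adjoint $H$ and $\widetilde H$,
\begin{equation}\label{fc}
\|\varphi(H)-\varphi(\widetilde H)\|_{(J)}\le CAE'\big\|(H-iE')^{-1}-(\widetilde H-iE')^{-1}\big\|_{(J)}.
\end{equation}

Let $G(t)=EG_1(t/E)$, where $G_1$ is a fixed smooth, odd, non-decreasing function with $G_1(t)=t$ on $[-1,1]$ that is constant for $t\ge2$. Let $F(t)=(t-G(t))1_{t<0}$; it vanishes for $t\ge-E$. Fewer than $N$ eigenvalues of $H^\#$ lie below $-E$, and $G$ preserves their order. Therefore
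\begin{equation}\label{split}
\Sigma_N(H^\#)=\tr F(H^\#)+\Sigma_N(G(H^\#)),
\end{equation}
and a minimizer for $\Sigma_N(H^\#)$ is also one for $\Sigma_N(G(H^\#))$.

With a dyadic partition of unity we write, on $[-E_0Z^2,\infty)$,
\[
F=\sum_{E'}F_{E'},\qquad G-G(+\infty)=\sum_{E'}G_{E'},\qquad E'=E,2E,4E,\ldots\le2E_0Z^2.
\]
The pieces $F_{E'}$ and $G_{E'}$ have scale $E'$, and amplitudes $E'$ and $E$ respectively. All of them except $G_E$ are supported in $[-2E',-E'/2]$.

\subsection{Deeply bound states}

\begin{lemma}\label{deep}
$\tr\big(F(H^B)-F(H^S)\big)=\sum_k\tr\big(F(B_{Z_k})-F(S_{Z_k})\big)+O(Z^{4/3}n)$.
\end{lemma}

\begin{proof}
Fix $E'$ and let $J=Cn'^3$ with $C$ large, so that $\beta_{n'}(J)\le Cn'$. The operator $F_{E'}(H^S_1)-F_{E'}(H^S_*)$ has rank at most $J$. By \eqref{fc} and \eqref{II} its trace norm is at most $CZ^{4/3}n'$.

Let $\varphi=F_{E'}'$. Choose $\varphi_1$ of scale $E'$ and amplitude $1$, supported in $[-3E',-E'/4]$, with $\varphi\varphi_1=\varphi$. Then
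\begin{align*}
\frac d{dt}\tr\big(F_{E'}(H^B_t)-F_{E'}(H^S_t)\big)
&=\tr\cV^B\varphi(H^B_t)\big(\varphi_1(H^B_t)-\varphi_1(H^S_t)\big)\\
&\quad+\tr\varphi_1(H^S_t)\cV^B\big(\varphi(H^B_t)-\varphi(H^S_t)\big).
\end{align*}
The operators $\cV^B\varphi(H^B_t)$ and $\varphi_1(H^S_t)\cV^B$ have norm at most $CZ^{4/3}$ and rank at most $J$. By \eqref{dual}, \eqref{fc} and \eqref{I} the derivative is $O(Z^{4/3}n')$. We integrate over $t\in[0,1]$ and sum the geometric series over $E'$.
\end{proof}

\subsection{States near the Fermi level}

\begin{lemma}\label{top}
$\displaystyle\Sigma_N(G(H^B))-\Sigma_N(G(H^S))=-\int_\Omega G'(h)\frac{|\xi|^4}{8c^2}\,d\nu+O(Z^{5/3-\epsilon})$.
\end{lemma}

\begin{proof}
Let $A=G(H^B)-G(H^S)$, $r_0=Z^{-1/3-\eta}$ and $\Lambda=Z^{4/3+\eta}$. Put
\[
\Omega_\eta=\{X\in\Omega:d(q)\ge r_0\},\qquad\gamma_\eta=\int_{\Omega_\eta}|\psi_X\rangle\langle\psi_X|\,d\nu.
\]
On $\Omega_\eta$ we have $\xi^2+|h|\le C\Lambda$.

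\emph{Step 1. Reduction to $\tr A\gamma_\eta$.} Let $\gamma_B$ and $\gamma_S$ be minimizers for $\Sigma_N(H^B)$ and $\Sigma_N(H^S)$. The difference in the lemma lies between $\tr A\gamma_B$ and $\tr A\gamma_S$. By comparison with $\gamma_0$ and by \eqref{vhyp}, both minimizers satisfy the hypothesis of Lemma \ref{stab}. Since $\nu(\Omega\setminus\Omega_\eta)\le CZ^{1-3\eta/2}$,
\[
\|\gamma_\#-\gamma_\eta\|_1\le CJ,\qquad J=Z^{1-\eta}\in[n^2,n^3].
\]
For $E'>E$ the operators $G_{E'}(H^\#)$ have rank at most $Cn'^3$, so for these pieces we may replace $J$ by $\min\{J,Cn'^3\}$. Then \eqref{fc} and \eqref{III} give
\[
\|A\|_{(J)}\le CE\sum_{E'}(Jn'^2)^{1/5}\le CE(Jn^2)^{1/5}\le CZ^{5/3-\epsilon}.
\]
By \eqref{dual}, $\tr A\gamma_\#=\tr A\gamma_\eta+O(Z^{5/3-\epsilon})$.

\emph{Step 2. The operators on coherent states.} Let $K=H^B-H^S$ and $r_X=(H^S-h(X))\psi_X$ for $X\in\Omega_\eta$. By \eqref{adm} and \eqref{vhyp},
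\begin{equation}\label{r}
\|r_X\|\le C\big(\Lambda^{1/2}/\ell+Z\ell/r_0^2+Z^{3/2}\ell^{1/2}+Z^{4/3-\alpha}\big)\le CZ^{4/3-\alpha}.
\end{equation}
We have $\gamma_\eta\le\Theta(p)$, where $\Theta$ is the indicator function of $\{\xi^2\le C\Lambda\}$ smeared with the momentum distribution of the coherent states. It satisfies $\int\Theta\le C\Lambda^{3/2}$ and $|p|^4\Theta\le C\Lambda^2$. Moreover $|V-v|\le C\Lambda$ on the support of $\psi_X$. It follows that
\begin{equation}\label{frame}
\int_{\Omega_\eta}|r_X\rangle\langle r_X|\,d\nu\le C\Lambda^2.
\end{equation}
Next we claim that
\begin{gather}
\int_{\Omega_\eta}\|K\psi_X\|^2d\nu\le CZ^{7/3+4\eta},\label{K1}\\
\int_{\Omega_\eta}\Big|\langle\psi_X,K\psi_X\rangle+\frac{|\xi|^4}{8c^2}\Big|\,d\nu\le CZ^{3/2+2\eta}.\label{K2}
\end{gather}
The kinetic part of $K$ obeys these bounds, because $\|(T-\frac12p^2)\psi_X\|\le C\Lambda^2/c^2$ and its expectation is $-|\xi|^4/8c^2+O(\Lambda^{3/2}/(\ell c^2)+\Lambda^3/c^4)$.

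For the potential part write $V-v=W+V_\mathrm{s}$, with
\[
W=\sum_k\frac{Z_k}{\max\{|x-y_k|,r_0/2\}}-v.
\]
Then $V_\mathrm{s}\psi_X=0$. Since $\Phi$ is a smooth symbol of order zero in $p/c$, its kernel is $O(c^3(c|x|)^{-m})$ for $c|x|\ge1$ and every $m$. Hence $\|V_\mathrm{s}\Phi\psi_X\|\le CZ^{-10}$, and $V_\mathrm{s}$ is negligible. Further, $\cU(W)-W=\Phi^*[W,\Phi]$. Computing the Hilbert-Schmidt norm in momentum space with \eqref{symb}, we get
\[
\int_{\Omega_\eta}\|[W,\Phi]\psi_X\|^2d\nu\le\|[W,\Phi]\Theta^{1/2}\|_2^2\le C\Lambda^{3/2}c^{-2}\|\nabla W\|_2^2\le CZ^{7/3+4\eta}.
\]
This proves \eqref{K1}. The expectation of $\cU(W)-W$ is real, whereas $\langle\iota\psi_X,[W,\Phi]\psi_X\rangle$ is purely imaginary. So this expectation is bounded by
\[
\|(\Phi-\iota)\psi_X\|\,\|[W,\Phi]\psi_X\|\le C\Lambda^{1/2}c^{-1}\|[W,\Phi]\psi_X\|.
\]
Its integral is $O(Z^{4/3+3\eta})$, which proves \eqref{K2}.

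\emph{Step 3. Evaluation of $\tr A\gamma_\eta$.} We apply the identity
\[
(h-\zeta)^2(H-\zeta)^{-1}=(h-\zeta)-(H-h)+(H-h)^2(H-\zeta)^{-1}
\]
to $H^B$ and $H^S$ and subtract. With $R=(H^B-\zeta)^{-1}$ and the index $X$ omitted,
\begin{multline*}
(h-\zeta)^2\langle\psi,\cD(\zeta)\psi\rangle=-\langle\psi,K\psi\rangle+\langle r,\cD(\zeta)r\rangle\\
+\langle K\psi,Rr\rangle+\langle r+K\psi,RK\psi\rangle.
\end{multline*}
We insert this into the Helffer-Sj\"ostrand formula for $G_{E'}$ and integrate over $\Omega_\eta$. After summation over $E'$, the first term gives $\int_{\Omega_\eta}G'(h)\langle\psi,K\psi\rangle\,d\nu$.

For the second term let $J_1=Z^{1-2\alpha}\in[n^2,n^3]$. By \eqref{r} and \eqref{frame}, the operator $\int_{\Omega_\eta}(h-\zeta)^{-2}|r\rangle\langle r|\,d\nu$ has norm at most $C\Lambda^2|\operatorname{Im}\zeta|^{-2}$, and trace norm at most $J_1$ times this bound. By \eqref{dual} and \eqref{III} the second term contributes at most
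\[
C\sum_{E'}\frac{E\Lambda^2}{E'^2}\,\beta_{n'}(J_1)\le C\frac{\Lambda^2}{E}(J_1n^2)^{1/5}\le CZ^{5/3+2\eta-2\alpha/5}.
\]
By \eqref{r} and \eqref{K1} the last two terms contribute at most
\[
C\sum_{E'}\frac{E}{E'^2}\int_{\Omega_\eta}\|K\psi\|\big(\|r\|+\|K\psi\|\big)d\nu\le CZ^{5/3+2\eta-\alpha}.
\]
Both errors are $O(Z^{5/3-\epsilon})$, because $\eta=\alpha/20$. By \eqref{K2} we may replace $\langle\psi,K\psi\rangle$ by $-|\xi|^4/8c^2$. Finally, $G'(h)=0$ for $h<-2E$, so that
\[
\int_{\Omega\setminus\Omega_\eta}G'(h)\frac{|\xi|^4}{8c^2}\,d\nu\le\frac{CE}{c^2}\int_{d<r_0}(Z/d)^{5/2}dq\le CZ^{5/3+\epsilon-\eta/2}.\qedhere
\]
\end{proof}

\subsection{Identification of the constant}

\begin{proof}[Proof of Theorem \ref{shift}]
The function $\cP(t)$ from \eqref{R} is the integral of $2(2\pi)^{-3}|\xi|^4/8c^2$ over $\{\frac12\xi^2<t\}$. For $h<0$ we have $G'(h)=1-\int_E^{2E}1(h<-t)G''(-t)\,dt$, where $G''(-t)\,dt$ has total mass one. So the integral in Lemma \ref{top} equals
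\[
I=\int_E^{2E}G''(-t)\int_{\rz^3}\big(\cP(W_0)-\cP(V-v_0-t)\big)\,dx\,dt.
\]
Let $I_k$ be the same expression with $W_0$ and $V-v_0$ both replaced by $V_k$. For $t\ge E$, the function $\cP(V-v_0-t)-\sum_k\cP(V_k-t)$ is supported in $\{d\le CZ/E\}$. There it is $O(c^{-2}Z^{4/3}(Z/d)^{5/2})$, so its integral is $O(Z^{4/3}n)$. Hence
\[
\sum_kI_k-I=\cR(W_0)+O(Z^{4/3}n).
\]
With \eqref{split} and Lemmas \ref{deep} and \ref{top} we obtain
\begin{equation}\label{pre}
\Sigma_N(H^B)-\Sigma_N(H^S)-\cR(W_0)=\sum_k\Xi_k+O(Z^{5/3-\epsilon/2}),
\end{equation}
where $\Xi_k=\tr(F(B_{Z_k})-F(S_{Z_k}))-I_k$. This number depends only on $Z_k$, $c$ and $E$. In particular it does not depend on $N$ or on the screening.

To find it, consider the Bohr pair with charge $z=\kappa c$ and $v=0$. By scaling, the left side of \eqref{pre} is then $z^2f_\kappa(N)$ for some function $f_\kappa$. We first show that $f_\kappa(N)\to-s(\kappa)$ as $N\to\infty$. The term $\cR(W_0)$ is a constant times $z^2\kappa^2N^{-1/3}$ and tends to zero. For $H=B_z$ or $S_z$,
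\[
\Sigma_N(H)=\max_{t>0}\big(-\tr(H+t)_--tN\big),
\]
and the maximum is attained at minus the $\lceil N\rceil$-th eigenvalue. So $\Sigma_N(S_z)-\Sigma_N(B_z)$ lies between two values of $\tr((B_z+t)_--(S_z+t)_-)$, taken at points $t$ that tend to zero. By \eqref{FSWshift} and dominated convergence it tends to $z^2s(\kappa)$.

Now apply \eqref{pre} with $z=Z$, once with $N=Z$ and once with $N=Z/2$. This gives $|f_\kappa(Z)-f_\kappa(Z/2)|\le CZ^{-1/3-\epsilon/2}$ for all large $Z$, uniformly in $\kappa$. Summing over $2Z,4Z,\dots$ we find
\[
f_\kappa(Z)=-s(\kappa)+O(Z^{-1/3-\epsilon/2}).
\]
A last application of \eqref{pre}, with $z=Z_k$ and $N=Z$, shows that $\Xi_k=-s(Z_k/c)Z_k^2+O(Z^{5/3-\epsilon/2})$. Since $\epsilon/2=\alpha/400$, the theorem follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

In this section $Z=\sum_kZ_k$, $N$ is an integer, and $(v_0,\mu)$ is the Thomas-Fermi pair. For $a\ge0$ let
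\begin{equation}\label{FdlL}
w_a(x-y)=\frac1\pi\int_a^\infty\frac{dr}{r^5}\int_{\rz^3}dx_0\,1(|x-x_0|<r)\,1(|y-x_0|<r).
\end{equation}
Then $w_0=|x|^{-1}$ \cite{FdlL}. The kernels $w_a$ and $w_0-w_a$ are non-negative and positive definite, and the second vanishes for $|x|\ge2a$. For $|x|\le2a$ one computes
\[
w_a(x)=\frac4{3a}-\frac{|x|}{2a^2}+\frac{|x|^3}{48a^4}.
\]
So $w_a\le4/(3a)$, and $w_a$ is the Coulomb potential of a probability density supported in $\{|x|\le2a\}$. We write
\[
D_a(\rho)=\tfrac12\iint\rho(x)w_a(x-y)\rho(y),\qquad\Ex_a(\gamma)=\tfrac12\iint|\gamma(x,y)|^2w_a(x-y),
\]
where $|\gamma(x,y)|$ is the Hilbert-Schmidt norm in the spin variables.

\subsection{The mean-field energies}
Fix $a=Z^{-9/10}$ and $\delta_0=1/450$, and define
\[
\cE^\#(\gamma)=\tr H^\#[V]\gamma+D_a(\rho^\#_\gamma),\qquad e^\#=\inf\{\cE^\#(\gamma):\gamma\in\gD_N\}.
\]

\begin{lemma}\label{almost}
Let $\gamma\in\gD_N$ satisfy $\cE^\#(\gamma)\le e^\#+Z^2$. Then Lemma \ref{apriori} applies to $\gamma$, and
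\[
\|\gamma^\#-\iota\gamma_0\iota^*\|_1\le CZ^{1-\delta_0}.
\]
Moreover $v=\rho^\#_\gamma*w_a$ satisfies \eqref{vhyp} with $\alpha=\delta_0/10$.
\end{lemma}

\begin{proof}
Lemma \ref{apriori} applies because $e^\#\le0$. Let $\tilde\rho_0=\rho^S_{\gamma_0}$. By the H\"older continuity of $v_0=\rho_0*w_0$, the functions $\rho_0*w_a$, $\tilde\rho_0*w_0$ and $\tilde\rho_0*w_a$ differ from $v_0$ by at most $CZ^{5/4}$. By \eqref{ap2}, $\|\rho^\#_{\gamma_0}-\tilde\rho_0\|_1\le CZ^{2/3}$. By \eqref{ap3}, $\rho^\#_{\gamma_0}*w_a\le CZ^{4/3}$. It follows that
\[
D_a(\rho^\#_{\gamma_0})-\int v_0\rho^\#_{\gamma_0}=-D_0(\rho_0)+O(Z^{9/4}).
\]
The first part of Lemma \ref{stab} now gives $e^\#\le e_0-D_0(\rho_0)+CZ^{7/3-1/75}$. On the other hand, $D_a(\rho^\#_\gamma-\rho_0)\ge0$ implies
\[
\cE^\#(\gamma)\ge\tr H^\#[V-v_0]\gamma-D_0(\rho_0)-CZ^{9/4}.
\]
So Lemma \ref{stab} applies with $\alpha=1/75$. With \eqref{ap2} this proves the trace norm bound.

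Next we split the convolution $(\rho^\#_\gamma-\tilde\rho_0)*w_a$ at the distance $r=Z^{-1/3-\delta_0/2}$. Using the trace norm bound outside and \eqref{ap3} inside, we get
\[
\|v-v_0\|_\infty\le C\big(Z^{1-\delta_0}/r+Z^{7/5}r^{1/5}+Z^{1/3}/a+Z^{5/4}\big)\le CZ^{4/3-\delta_0/10}.
\]
Finally, $v$ is the Coulomb potential of a density of mass at most $N$. Thus $\|\nabla v\|_2^2\le4\pi N\|v\|_\infty\le CZ^{7/3}$.
\end{proof}

\begin{proposition}\label{mf}
With $\delta=\delta_0/4000$,
\[
e^B-e^S=-\sum_ks(Z_k/c)Z_k^2+\cR(W_\mathrm{TF})+O(Z^{5/3-\delta}).
\]
\end{proposition}

\begin{proof}
The set $\gD_N$ is weak-$*$ compact. The functional $\cE^\#$ is weak-$*$ lower semicontinuous: its first term by the first claim of Lemma \ref{apriori}, and its second by \eqref{FdlL} and Fatou's lemma. So there is a minimizer. Let $\rho^\#$ be its density and $v^\#=\rho^\#*w_a$.

For any density $\rho$ we have $D_a(\rho)\ge\int\rho v^\#-D_a(\rho^\#)$. Hence, for $\flat=B,S$,
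\[
e^\flat\ge\Sigma_N(H^\flat[V-v^\#])-D_a(\rho^\#).
\]
For $\flat=\#$ equality holds, since a minimizer of $\cE^\#$ also minimizes the linearized functional. With $\Delta(v)=\Sigma_N(H^B[V-v])-\Sigma_N(H^S[V-v])$ we conclude that
\[
\Delta(v^S)\le e^B-e^S\le\Delta(v^B).
\]
By Lemma \ref{almost}, Theorem \ref{shift} applies to both sides.
\end{proof}

\subsection{Upper bound on the ground state energies}
Let $P$ be the spectral projection $1(\iota\gamma_0\iota^*>\frac12)$, and let $a_1=Z^{-2/3-\delta_0/4}$. Lemma \ref{stab} with $\gamma=\gamma_0$ gives
\[
\|P-\iota\gamma_0\iota^*\|_1\le2\tr\gamma_0(1-\gamma_0)\le CZ^{1-\delta_0}.
\]
The density $\rho_P$ of $P$ is at most $2\tilde\rho_0$. So for every $\gamma$ as in Lemma \ref{almost},
\begin{equation}\label{P}
\|\gamma^\#-P\|_1\le CZ^{1-\delta_0},\qquad\|\rho_P\|_2^2\le CZ^3\log Z.
\end{equation}
Note that $P$ is the same for both models.

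\begin{proposition}\label{upper}
$E^\#\le e^\#-\Ex_{a_1}(P)+CZ^{5/3-\delta_0/4}$.
\end{proposition}

\begin{proof}
Since $C_c^\infty$ is a form core and $w_a$ is bounded, there is a $\gamma\in\gD_N$ of finite rank, with orbitals in $C_c^\infty$, such that $\cE^\#(\gamma)<e^\#+1$. By adding remote orbitals of arbitrarily small kinetic energy we can arrange that $\tr\gamma=N$. Lieb's variational principle \cite{Li2} gives, with $\rho=\rho^\#_\gamma$,
\[
E^\#\le\cE^\#(\gamma)+(D_0-D_a)(\rho)-\Ex_0(\gamma^\#).
\]
By \eqref{ap3} and the Young and Hardy-Littlewood-Sobolev inequalities,
\begin{align*}
(D_0-D_a)(\rho)&\le C\big(\|w_0-w_a\|_{5/4}\|\rho_<\|_{5/3}^2+\|\rho_>\|_{6/5}^2\big)\\
&\le C\big(a^{7/5}Z^{14/5}+Z^{14/9}\big)\le CZ^{14/9}.
\end{align*}
Moreover $\Ex_0\ge\Ex_{a_1}$, and by \eqref{P}
\[
|\Ex_{a_1}(\gamma^\#)-\Ex_{a_1}(P)|\le Ca_1^{-1}\|\gamma^\#-P\|_2\|\gamma^\#+P\|_2\le CZ^{5/3-\delta_0/4}.\qedhere
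\]
\end{proof}

\subsection{Lower bound on the ground state energies}

\begin{proposition}\label{lower}
$E^\#\ge e^\#-\Ex_{a_1}(P)-CZ^{5/3-\delta_0/4}$.
\end{proposition}

\begin{proof}
Let $\psi$ be a state with energy at most $E^\#+1$ and one-particle density matrix $\gamma$. Then $\Psi=(\Phi^\#)^{\otimes N}\psi$ has the density matrix $\gamma^\#$. Since $w_a$ is positive definite and $w_0\ge w_a$, the repulsion energy of $\Psi$ is at least $D_a(\rho^\#_\gamma)-CN/a$. Together with Proposition \ref{upper} this gives $\cE^\#(\gamma)\le e^\#+Z^2$. Hence \eqref{ap3} and \eqref{P} hold.

We apply Lemma \ref{corr} with $\rho_1=2\rho_<$, $\rho_2=2\rho_>$ and $a_2=Z^{-2/3+\delta_0/4}$. Its five error terms are bounded by constants times
\[
Z^{5/3-\delta_0/4},\quad Z^{37/30},\quad Z^{5/3-3\delta_0/4},\quad Z^{5/3-3\delta_0/8}\sqrt{\log Z},\quad Z^{5/3-\delta_0/4}.
\]
So the energy of $\psi$ is at least $\cE^\#(\gamma)-\Ex_{a_1}(P)-CZ^{5/3-\delta_0/4}$.
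\end{proof}

\subsection{Finishing the proof}
The exchange term in Propositions \ref{upper} and \ref{lower} is the same for both models. Therefore
\[
E^B-E^S=e^B-e^S+O(Z^{5/3-\delta_0/4}),
\]
and Proposition \ref{mf} completes the proof of Theorem \ref{main}. \qed

\appendix

\section{The Coulomb Green's function}

\begin{lemma}\label{green}
Let $h_l=-\frac12\partial_r^2+\frac{l(l+1)}{2r^2}-\frac1r$ be the radial hydrogen operator. For all $l\ge0$ and $E>0$,
\[
\|r^{-1}(h_l\mp iE)^{-1}\|_2^2\le\frac{C}{(l+1)E}.
\]
\end{lemma}

\begin{proof}
By complex conjugation it suffices to treat the upper sign. The left side equals $E^{-1}\int_0^\infty r^{-2}\operatorname{Im}\mathcal G(r,r)\,dr$, where $\mathcal G$ is the kernel of $(h_l-iE)^{-1}$. Put $k=\sqrt{2E}\,e^{-i\pi/4}$, $\nu=1/k$ and $m=l+\frac12$. With the Whittaker functions $u=M_{\nu,m}(2kr)$ and $y=W_{\nu,m}(2kr)$ and their Wronskian $\mathcal W=u'y-uy'$, we have $\mathcal G(r,r)=2uy/\mathcal W$.

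Let $\dot y=\partial_my$. The differential equation gives $(u\dot y'-u'\dot y)'=2m\,uy/r^2$. By \cite[\S\S13.14, 13.19]{DLMF},
\begin{align*}
W_{\nu,m}(x)&=e^{-x/2}x^\nu\big(1+O(|x|^{-1})\big)&&(x\to\infty),\\
W_{\nu,m}(x)&=\frac{\Gamma(2m)}{\Gamma(m+\frac12-\nu)}\,x^{1/2-m}\big(1+O(|x|^{1/2})\big)&&(x\to0).
\end{align*}
These estimates are locally uniform for complex $m$ near $l+\frac12$ and for $x$ in a sector around the ray $k\rz_+$, so they can be differentiated. Since $u=O(|e^{x/2}x^{-\nu}|)$ at infinity, the boundary term there vanishes. Near zero, $uy/\mathcal W\sim r/2m$. With $\psi=\Gamma'/\Gamma$ we obtain, as $r_1\downarrow0$,
\[
m\int_{r_1}^\infty\frac{\mathcal G(r,r)}{r^2}\,dr=2\psi(2m)-\psi(l+1-\nu)-\log(2kr_1)+\frac1{2m}+o(1).
\]
Taking imaginary parts gives
\[
m\int_0^\infty\frac{\operatorname{Im}\mathcal G(r,r)}{r^2}\,dr=\frac\pi4+\sum_{i>l}\frac{\operatorname{Im}\nu}{|i-\nu|^2}.
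\]
As $\arg\nu=\pi/4$, the sum is at most $C\sum_{i\ge1}|\nu|/(i^2+|\nu|^2)\le C$.
\end{proof}

\section{A correlation estimate}

The following lemma and its proof are modelled on \cite{Ba,GS}. In contrast to the estimates there, it allows a part of the density that is not in $L^{5/3}$. This is needed at critical coupling.

\begin{lemma}\label{corr}
Let $\Psi\in\bigwedge^NL^2(\rz^3,\cz^4)$ be normalized, with density matrix $\gamma$ and density $\rho\le\rho_1+\rho_2$, where $\rho_1,\rho_2\ge0$. Let $P$ be a projection of finite rank, $\Delta=\|\gamma-P\|_1$, and $0<a<a_1<a_2$. Then
\begin{multline*}
\Big\langle\Psi,\sum_{i<k}|x_i-x_k|^{-1}\Psi\Big\rangle\ge D_a(\rho)-\Ex_{a_1}(P)\\
-C\Big(a_1\|\rho_1\|_{5/3}^{5/3}+\frac{\|\rho_2\|_1}{a}+\frac\Delta{a_1}+\|\rho_P\|_2(a_2\Delta)^{1/2}+\frac N{a_2}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
We use \eqref{FdlL} and drop the radii $r<a$. Let $\chi$ be the indicator function of the ball with center $x_0$ and radius $r$. Let $\mathsf N=\mathrm d\Gamma(\chi)$ be the number of particles in it, and $t=\tr\chi\gamma$. We need lower bounds on
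\[
Y:=\langle\Psi,(\mathsf N^2-\mathsf N)\Psi\rangle=t^2-t+\|(\mathsf N-t)\Psi\|^2\ge0,
\]
which are then integrated with the measure $(2\pi)^{-1}r^{-5}\,dr\,dx_0$. The term $t^2$ gives $D_a(\rho)$. The term $\tr P\chi P\chi$, integrated over $r>a_1$, gives $\Ex_{a_1}(P)$.

For $a<r<a_1$ we use $Y\ge t^2-\min\{t,t^2\}$ and $\min\{t,t^2\}\le C\big((\int\chi\rho_1)^{5/3}+\int\chi\rho_2\big)$. This produces the first two error terms. For $r>a_2$ we use $Y\ge t^2-\tr P\chi P\chi-t$, which produces the last one.

Let $a_1<r<a_2$. Put $Q=1-P$, $g=\chi-P\chi Q$ and $\mathcal G=\mathrm d\Gamma(g)-t$. Then
\[
\|\mathcal G\Psi\|^2\ge\langle\Psi,[\mathcal G^*,\mathcal G]\Psi\rangle=\tr\gamma[g^*,g]\ge t_0-e,
\]
where
\[
t_0=\tr P[g^*,g]=\tr\chi P-\tr P\chi P\chi\in[0,\tr\chi P],\qquad e=|\tr(\gamma-P)[g^*,g]|.
\]
With an orthonormal basis $(u_i)$ of the range of $\chi$ and the fermionic annihilation operators $\mathsf a$, we have $\mathrm d\Gamma(P\chi Q)=\sum_i\mathsf a^*(Pu_i)\mathsf a(Qu_i)$. By the Schwarz inequality,
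\[
\|\mathrm d\Gamma(P\chi Q)\Psi\|^2\le\tr(\chi P)\tr(\chi Q\gamma Q).
\]
Since $\mathsf N-t=\mathcal G+\mathrm d\Gamma(P\chi Q)$, it follows that
\[
\|(\mathsf N-t)\Psi\|^2\ge t_0-e-2\tr(\chi P)\,(\tr\chi Q\gamma Q)^{1/2},
\]
and so
\[
Y\ge t^2-\tr P\chi P\chi-|\tr\chi(\gamma-P)|-e-2\tr(\chi P)\,(\tr\chi Q\gamma Q)^{1/2}.
\]
The commutator $[g^*,g]$ is a signed sum of eight terms $A_1\chi A_2\chi A_3$ with $A_i\in\{1,P,Q\}$. For a unit vector $u$,
\[
\int|\langle u,A_1\chi A_2\chi A_3u\rangle|\,dx_0\le\int\|\chi A_1u\|\,\|\chi A_3u\|\,dx_0\le Cr^3.
\]
Expanding $\gamma-P$ in eigenvectors gives $\int(e+|\tr\chi(\gamma-P)|)\,dx_0\le Cr^3\Delta$. Since $\tr Q\gamma Q\le\Delta$, the Schwarz inequality also gives
\[
\int\tr(\chi P)\,(\tr\chi Q\gamma Q)^{1/2}dx_0\le Cr^{9/2}\|\rho_P\|_2\,\Delta^{1/2}.
\]
Integration against $r^{-5}dr$ over $(a_1,a_2)$ yields the two remaining error terms.
\end{proof}

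\end{document}
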